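# Safe and Pareto Optimal Coordinated Bidding in Repeated Second-Price Auctions with Budgets

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agency that represents several budget-constrained advertisers can coordinate their bids. Chen et al. [2023] gave an algorithm for repeated second-price auctions under which, given two monotonicity assumptions, every client asymptotically earns at least her utility under independent pacing, and all but at most one earn more. They proved Pareto optimality only for identical clients.

We give two algorithms for arbitrary clients. The first is within $\tilde O(\sqrt T)$ of Pareto optimal on every instance. Whenever the average utilities of independent pacing have a limit, it raises all of them by the largest possible common amount, which is positive for independent continuous distributions. The second gives every client, with high probability and on every instance, at least her realized utility under independent pacing. In the setting of Chen et al., it also has the guarantees of the first whenever the mean pacing dynamics converge. We prove that no algorithm has both unconditional guarantees, and that the order $\sqrt T$ cannot be improved in general.

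## 1 Introduction

Advertisers often delegate their bidding to an agency. If the agency runs a separate pacing algorithm for each client, its clients raise one another's prices. Coordination removes this waste. When clients cannot transfer money, however, the agency must protect each of them separately. Two goals follow: no client should do worse than under independent pacing (IP), and no further improvement for all clients should remain available.

Chen et al. [2023] introduced this problem. Their hybrid coordinated pacing (HP) meets the first goal up to $O(T^{3/4})$ over $T$ rounds. It assumes that the expenditure map of IP is strongly monotone and that a second expenditure map has derivative bounded away from zero. One client may gain nothing. They left open whether the assumptions can be relaxed, and they obtained the second goal only in symmetric instances.

The first goal alone is easy. By their bid rotation lemma, the agency can simulate IP and submit only its highest bid. The difficulty is to meet both goals. An efficient strategy may choose different winners and bid less than IP. It then loses the feedback needed to simulate IP, which need not converge.

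We propose **E**fficient coordinated **P**acing (EP) and **S**afe coordinated **P**acing (SP). Neither knows the distributions, and both see the outside bid only when they win.

| | No member falls below IP | Pareto optimality |
|---|---|---|
| HP | up to $O(T^{3/4})$, under two monotonicity assumptions | asymptotic, in symmetric instances |
| EP (Theorem 1) | asymptotically, if IP's average utilities converge | up to $\tilde O(\sqrt T)$, on **every** instance |
| SP (Theorem 3) | up to $1/T$, on **every** instance | up to $\tilde O(\sqrt T)$, under a condition weaker than their first assumption |

Under the first assumption of Chen et al. alone, both algorithms give **every** member a gain linear in $T$, and the smallest gain is asymptotically the best possible.

One would like a single algorithm that meets both goals uniformly over all instances. Theorem 4 shows that none exists, even with $o(T)$ errors, three members, independent values and bounded densities. Theorem 5 gives the $\Omega(\sqrt T)$ lower bound.

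### 1.1 Related Work

Adaptive pacing is due to Balseiro and Gur [2019], who proved its convergence under strong monotonicity. Afiouni and Kroer [2026] give a different sufficient condition. Gaitonde et al. [2022] bound liquid welfare without convergence. Yang et al. [2026] report cycling and show that simultaneous no-regret pacing is PPAD-hard. These works concern bidders who compete with one another.

Bidding through one representative goes back to Graham and Marshall [1987]. The closest work to ours is Chen et al. [2023], from which we take the model, the benchmark and the idea of simulating IP inside the coalition. Guan et al. [2025] study coordination of value maximizers with return-on-spend constraints. For non-identical bidders, their guarantees concern coalition totals. Grigas et al. [2017] use duality to plan an agency's bids when distributions are known.

Technically, our objective is a smoothed form of the egalitarian solution of Kalai [1977]. We optimize it by dual descent, as in Agrawal and Devanur [2015] and Balseiro et al. [2021], with confidence widths of the form used by Audibert and Bubeck [2009]. Paying for exploration out of past gains is the principle of conservative bandits [Wu et al., 2016]. Bounding time averages with auxiliary functions appears in Tobasco et al. [2018] and, for gradient play, in Ahunbay and Bichler [2025]. Theorem 5 adapts the rare middle type of Arlotto and Gurvich [2019].

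### 1.2 Paper Organization

Section 2 gives the model. Section 3 presents EP, and Section 4 builds SP from it. Section 5 contains the negative results, and Section 6 concludes. All proofs are in the appendices.

## 2 Model and Benchmark

A coalition of $K\ge2$ members takes part in $T$ second-price auctions. In round $t$, the value vector $v_t$ is drawn from a distribution $F$ on $\prod_k[0,\bar v_k]$, where $\bar v_k\le1$. The highest outside bid $d_t\ge 0$ has distribution function $H$. All these draws are independent. Member $k$ has budget $\rho_kT$, with $0<\rho_k<\bar v_k$.

After seeing $v_t$, the coalition bids for each member or lets her abstain. The top bidder, with ties broken by index, wins if her bid is at least $d_t$. She pays the highest competing bid. We write $u_t$ and $z_t$ for the vectors of utilities (value won minus payment) and payments. The coalition observes only its allocations and payments.

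A strategy $\mathcal A$ is *feasible* if it never exceeds a budget. Its utility vector is $\Pi^{\mathcal A}=\mathbb E\sum_tu_t$, and its *Pareto gap* is
$$\operatorname{Gap}(\mathcal A)=\sup\Big\{\sum_k\big(\Pi_k^{\mathcal A'}-\Pi_k^{\mathcal A}\big):\ \mathcal A'\text{ feasible},\ \Pi^{\mathcal A'}\ge\Pi^{\mathcal A}\Big\}.$$
Vector inequalities are coordinatewise. The competitor $\mathcal A'$ may depend on $(F,H)$.

We allow atoms and correlated values. An instance is *regular* if $v_1,\dots,v_K,d$ are independent and atomless, and $\mathbb P(v_k>d)>0$ for every $k$.

### 2.1 Independent Pacing

Fix $\theta>0$ and $\bar\lambda_k\ge\bar v_k/\rho_k$. Put $\epsilon=\theta/\sqrt T$ and $\Lambda=\prod_k[0,\bar\lambda_k]$. From a fixed initial point of $\Lambda$, IP bids and updates by
$$b_{k,t}=\min\Big\{\frac{v_{k,t}}{1+\lambda_{k,t}},\ \text{remaining budget}\Big\},\qquad \lambda_{t+1}=P_\Lambda\big(\lambda_t+\epsilon(z_t-\rho)\big),$$
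where $P$ is Euclidean projection. Let $r(T)=\Pi^{\rm IP}/T$. Let $U(\lambda)$ and $G(\lambda)$ be the expected utilities and payments in one round with bids $v_k/(1+\lambda_k)$.

The first assumption of Chen et al. is that $G$ is *strongly monotone*: for some $\gamma>0$,
$$\langle\lambda-\lambda',G(\lambda')-G(\lambda)\rangle\ge\gamma\|\lambda-\lambda'\|^2\qquad\text{on }\Lambda .$$
Their benchmark is $U(\lambda^*)=\lim r(T)$, where $\lambda^*\in\Lambda$ satisfies $G(\lambda^*)\le\rho$ and $\langle\lambda^*,\rho-G(\lambda^*)\rangle=0$. Their instances are regular, because they have independent densities and $\mathbb P(v_k>d)=0$ would force $G_k\equiv0$.

Throughout, $C$ and $c$ are positive constants depending only on $K,\rho,\bar\lambda,\theta$, and $T$ exceeds such a constant. Our algorithms take an integer parameter $1\le L\le T^{1/10}$, for example $L=\lceil\ln T\rceil$. We set
$$\Gamma=\frac1\theta\sum_k\bar\lambda_k+2K\theta+\frac1{\rho_{\min}},\qquad T_1=T-\Big\lceil\frac{3\Gamma\sqrt T}{\rho_{\min}}\Big\rceil,\qquad m=\lceil\sqrt T\rceil .$$

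## 3 First Steps: Efficient Coordinated Pacing

We first describe what coordination can achieve. A *rule* maps $v$, possibly at random, to abstention or to one member and her bid. Let $\mathcal U$ be the set of vectors lying below the one-round expected utility of a rule whose expected payments are at most $\rho$. The best common gain over a vector $r$ is
$$\sigma(r)=\sup_{u\in\mathcal U}\min_k(u_k-r_k).$$
It is $1$-Lipschitz in the maximum norm. For $w$ in the probability simplex $\Delta$ and $\mu\ge0$, define
$$\phi_k(v_k)=\mathbb E_d\big(w_kv_k-(w_k+\mu_k)d\big)^+,\qquad h(w,\mu)=\mathbb E_v\max_k\phi_k(v_k).$$

**Lemma 1.** *Every feasible $\mathcal A$ has $\Pi^{\mathcal A}/T\in\mathcal U$. Every $u\in\mathcal U$ satisfies $\langle w,u\rangle\le h(w,\mu)+\langle\mu,\rho\rangle$. Moreover,*
$$\sigma(r)=\min_{w\in\Delta,\ \mu\ge0,\ \langle\mu,\rho\rangle\le1}\big\{h(w,\mu)+\langle\mu,\rho\rangle-\langle w,r\rangle\big\}.\tag{1}$$

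For $w_k>0$, the score $\phi_k$ is attained by the paced bid $b_k=w_kv_k/(w_k+\mu_k)$, and it equals $(w_k+\mu_k)\int_0^{b_k}H$. This suggests electing the member with the highest score. Algorithm 1 does so while learning $H$, $w$ and $\mu$. It uses
$$W=\Big\{w\in\Delta:\ w_k\ge\frac1{KL}\ \ \forall k\Big\},\qquad\beta(0)=1,\qquad\beta(n)=2\sqrt{\frac{\ln(2T/n)}n}.$$

> **Algorithm 1: Optimistic pacing with target $r\in[0,1]^K$.**
> Start with $w_1\in W$ and $\mu_1=0$. For $t=1,\dots,N$:
> 1. For $y\in[0,1]$, let $n_t(y)$ count the earlier rounds of this run with submitted bid at least $y$. Let $\hat H_t(y)$ be the fraction of them with $d\le y$, or $0$ if there are none.
> 2. Set $b_{k,t}=w_{k,t}v_{k,t}/(w_{k,t}+\mu_{k,t})$. Submit only the bid of a member $k_t$ maximizing
> $$(w_{k,t}+\mu_{k,t})\int_0^{b_{k,t}}\big[\hat H_t(y)+\beta(n_t(y))\big]\,dy.$$
> 3. Set $w_{t+1}=P_W\big(w_t-(u_t-r+w_t/L)/\sqrt T\big)$ and $\mu_{t+1}=\big(\mu_t+(z_t-\rho)/\sqrt T\big)^+$.

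Step 1 uses only available feedback, since a sole bid of at least $y$ reveals whether $d\le y$.

The algorithm maximizes the smoothed minimum
$$\Phi(x)=\min_{w\in W}\Big\{\langle w,x\rangle+\frac{\|w\|^2}{2L}\Big\}.$$
This function is concave and nondecreasing, and $\Phi(x+s\mathbf 1)=\Phi(x)+s$. Its gradient is $L$-Lipschitz, because up to signs it is the conjugate of a $1/L$-strongly convex function. We have $\Phi(x)\ge\min_kx_k$ everywhere. Testing the vertices of $W$ gives $\Phi(x)\le\min_kx_k+3/L$ on $[-1,1]^K$.

**Lemma 2.** *Let $T/2\le N\le T$, and let $\bar u$ be the average utility vector of Algorithm 1. Utilities are nonnegative, and member $k$ pays at most $\rho_kN+\Gamma\sqrt T$. There is a random variable $Z\ge0$ with $\mathbb EZ^6\le CT^3$ such that $\Phi(\bar u-r)\ge\Phi(u-r)-Z/N$ for all $u\in\mathcal U$. In particular,*
$$\bar u_k\ge r_k+\sigma(r)-3/L-Z/N\qquad\text{for all }k.\tag{2}$$

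The target has to be estimated, and a mixture of Pareto optimal points need not be Pareto optimal. The smoothness of $\Phi$ makes this loss quadratic in the estimation error, so $\sqrt T$ samples suffice.

**Lemma 3.** *Run Algorithm 1 with a random target $\hat r$ that is independent of its rounds and has $\mathbb E\|\hat r-\mathbb E\hat r\|^2\le\nu$. If a feasible $\mathcal A$ has $\Pi^{\mathcal A}/T\ge\mathbb E\bar u-\kappa\mathbf 1$ with $\kappa\ge0$, then*
$$\operatorname{Gap}(\mathcal A)\le CL\big(\sqrt T+\kappa T+L\nu T\big).$$

**EP** first plays $m$ separate copies of IP, each with horizon $L$ and budgets $\rho L$. Let $\hat r$ be their average utility per round. EP then runs Algorithm 1 with target $\hat r$ through round $T_1$, and abstains afterwards.

**Theorem 1.** *On every instance, EP is feasible, $\operatorname{Gap}({\rm EP})\le CL^2\sqrt T$, and*
$$\Pi_k^{\rm EP}/T\ge r_k(L)+\sigma(r(L))-C/L\qquad\text{for all }k.$$
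*If $r(T)\to r$ and $L\to\infty$, then*
$$\lim_{T\to\infty}\ \min_k\frac{\Pi_k^{\rm EP}-\Pi_k^{\rm IP}}T=\sigma(r)\ge0,$$
*and no sequence of feasible strategies has a larger upper limit.*

The next result removes the exceptional member in the theorem of Chen et al. It needs no monotonicity.

**Theorem 2.** *On a regular instance, $\sigma(r)>0$ for every limit point $r$ of $r(T)$.*

## 4 Safe Coordinated Pacing

EP predicts a long run of IP from short runs, so it protects members only in the limit. SP follows IP until it can certify that every member will gain by leaving it.

Let $\mathcal V$ be the set of $C^1$ functions $V$ on $\Lambda$ satisfying
$$\|\nabla V\|_\infty\le1,\qquad\|\nabla V(\lambda)-\nabla V(\lambda')\|_\infty\le\|\lambda-\lambda'\|_\infty,\qquad\partial_kV\ge0\text{ where }\lambda_k=0 .$$
It is convex. For $a\in\Lambda$, it contains positive multiples of
$$\lambda_k,\qquad-\lambda_k^2,\qquad-\big((a_k-\lambda_k)^+\big)^2,\qquad-\|\lambda-a\|^2 .$$

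**Lemma 4.** *On every realization of IP, for every $V\in\mathcal V$ and every interval $I$ of rounds,*
$$\sum_{t\in I}\langle\nabla V(\lambda_t),z_t-\rho\rangle\le\Gamma\sqrt T .$$
*No bid in a round $t\le T_1$ is capped by the remaining budget.*

Our certificate is
$$R_k^L=\inf_{V\in\mathcal V}\ \sup_{\lambda\in\Lambda}\Big\{U_k(\lambda)-L\langle\nabla V(\lambda),G(\lambda)-\rho\rangle\Big\}.\tag{3}$$
Taking expectations in Lemma 4 gives $\Pi_k^{\rm IP}\le T_1R_k^L+CL\sqrt T$, whether or not IP converges. Hence $R_k^L\ge0$, while $V=0$ gives $R_k^L\le1$. As $L$ grows, $R^L$ decreases to a limit $R$.

Estimating (3) requires uncensored outside bids. SP buys them with money already saved. Put $T_0=\lceil(1+\bar\lambda_1)\Gamma L^2\sqrt T\rceil$.

> **Algorithm 2: Safe Coordinated Pacing (SP).**
> 1. Simulate IP on the actual rounds. Let $Q_k$ be member $k$'s cumulative simulated payment minus her cumulative actual payment.
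> 2. In each round $t\le T_0$, only the simulated top bidder $k$ bids. If $Q_k\ge1$, she bids $1$, and we call the round a *probe*. Otherwise she submits her simulated bid.
> 3. If at least $m$ probes occurred, pair the outside bid of the $i$th probe with the value vector of round $i$, for $i\le m$. Record the outside bid of a lost probe as $2$.
>    - Let $\hat r_k$ be the positive part of (3), with $U$ and $G$ replaced by averages over these pairs.
>    - Let $\hat\sigma$ be the right side of (1) at $\hat r$, with $h$ computed from the empirical marginals of the pairs.
> 4. If at least $m$ probes occurred and $\hat\sigma\ge6/L$, *switch*: run Algorithm 1 with target $\hat r$ in rounds $T_0+1,\dots,T_1$, and then abstain. Otherwise submit only the simulated top bid in every remaining round.

Until a switch, the actual bid is at least the simulated top bid. The simulation therefore has all the feedback it needs.

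**Theorem 3.** *SP is feasible and has the following properties.*

*(a) On every instance, with probability at least $1-T^{-2}$, every member's total utility is at least her total utility under IP on the same values and outside bids. Also, $\Pi_k^{\rm SP}\ge\Pi_k^{\rm IP}-1/T$ for all $k$.*

*(b) If $\sigma(R^L)\ge8/L$, then $\operatorname{Gap}({\rm SP})\le CL^4\sqrt T$, and*
$$\Pi_k^{\rm SP}/T\ge R_k^L+\sigma(R^L)-6/L\qquad\text{for all }k.$$

The main step in (b) is that exploration pays for itself. If all members can gain, duality forces them to set one another's prices often under IP, and the resulting savings fund the probes.

The condition in (b) holds for all large $L$ as soon as $\sigma(R)>0$. To interpret this, consider the *mean dynamics* of IP:
$$\dot\lambda_k=\begin{cases}G_k(\lambda)-\rho_k&\text{if }\lambda_k>0,\\ (G_k(\lambda)-\rho_k)^+&\text{if }\lambda_k=0.\end{cases}\tag{4}$$

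**Proposition 1.** *Let the instance be regular. Suppose that $G$ is strongly monotone, or that all absolutely continuous solutions of (4) in $\Lambda$ converge to one point $\lambda^*$. Then $R=U(\lambda^*)=\lim r(T)$, and $\sigma(R)>0$.*

Theorem 3, Proposition 1 and Lemma 1 give the direct strengthening of the main theorem of Chen et al.

**Corollary 1.** *Under either hypothesis of Proposition 1, SP with $L=\lceil\ln T\rceil$ has Pareto gap $O(\sqrt T\ln^4T)$, and*
$$\lim_{T\to\infty}\ \min_k\big(\Pi_k^{\rm SP}/T-U_k(\lambda^*)\big)=\sigma(U(\lambda^*))>0 .$$
*No sequence of feasible strategies attains a larger constant.*

## 5 Limits of Coordination

In this section $\bar\lambda_k=\bar v_k/\rho_k$. The constant $\theta$ and the initial multipliers are arbitrary.

### 5.1 Safety and Efficiency Are Incompatible in General

**Theorem 4.** *There are regular three-member instances $P_\delta$, with bounded densities and common budgets, and constants $c,D>0$, such that the following holds for all large $T$. If a feasible strategy satisfies $\Pi_k\ge\Pi_k^{\rm IP}-cT$ for all $k$ on both $P_{D/\sqrt T}$ and $P_{-D/\sqrt T}$, then its Pareto gap on $P_0$ is at least $cT$.*

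Thus the hypothesis of Theorem 3(b) cannot be dropped, for SP or for any other algorithm satisfying (a).

In the construction, one member's expenditure is insensitive to her own bid. A perturbation of order $T^{-1/2}$ decides where that bid drifts, and this decides which of the other two members wins their contested items. A safe strategy must favor the correct member in each case. On $P_0$ it therefore favors each of them with constant probability, which is inefficient.

### 5.2 The Rate

**Theorem 5.** *There is $c>0$ such that, for all large $T$, there are two instances with $K=2$ and $\rho=(1/16,1/16)$ with the following properties. Both satisfy $\sigma(R^L)\ge8/L$ for all $L\ge20000$. Every feasible strategy has Pareto gap at least $c\sqrt T$ on one of them.*

For fixed $L\ge20000$, the bounds on the gap in Theorems 1 and 3(b) are therefore optimal up to a constant factor.

## 6 Conclusion

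An agency can guarantee either safety relative to independent pacing or near Pareto optimality on every instance. It obtains the other property, together with the best common gain, under convergence conditions on IP. It cannot guarantee both uniformly.

Several questions remain. Theorem 4 uses three members and perturbations that depend on $T$. We do not know whether both goals can be met asymptotically on each fixed instance for which $r(T)$ has no limit. The instances of Theorem 5 have atoms and correlated values, so regular instances might allow a faster rate. EP runs in polynomial time, but we make no such claim for computing (3). Finally, we have taken reported budgets to be truthful.

## References

- S. Afiouni and C. Kroer (2026). Convergence of pacing dynamics in second-price auction markets. arXiv:2611.39388.
- S. Agrawal and N. Devanur (2015). Fast algorithms for online stochastic convex programming. *SODA*.
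- M. Ş. Ahunbay and M. Bichler (2025). Semicoarse correlated equilibria and LP-based guarantees for gradient dynamics in normal-form games. arXiv:2502.20466.
- L. Ambrosio, N. Gigli and G. Savaré (2008). *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed. Birkhäuser.
- A. Arlotto and I. Gurvich (2019). Uniformly bounded regret in the multisecretary problem. *Stochastic Systems*.
- J.-Y. Audibert and S. Bubeck (2009). Minimax policies for adversarial and stochastic bandits. *COLT*.
- S. Balseiro and Y. Gur (2019). Learning in repeated auctions with budgets: Regret minimization and equilibrium. *Management Science*.
- S. Balseiro, H. Lu and V. Mirrokni (2021). Regularized online allocation problems: Fairness and beyond. arXiv:2007.00514.
- Y. Chen, Q. Wang, Z. Duan, H. Sun, Z. Chen, X. Yan and X. Deng (2023). Coordinated dynamic bidding in repeated second-price auctions with budgets. arXiv:2306.07709.
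- J. Gaitonde, Y. Li, B. Light, B. Lucier and A. Slivkins (2022). Budget pacing in repeated auctions: Regret and efficiency without convergence. arXiv:2205.08674.
- D. Graham and R. Marshall (1987). Collusive bidder behavior at single-object second-price and English auctions. *Journal of Political Economy*.
- P. Grigas, A. Lobos, Z. Wen and K. Lee (2017). Profit maximization for online advertising demand-side platforms. arXiv:1706.01614.
- Y. Guan, J. Zhang, Z. Feng and T. Lin (2025). On the coordination of value-maximizing bidders. arXiv:2511.04993.
- E. Kalai (1977). Proportional solutions to bargaining situations: Interpersonal utility comparisons. *Econometrica*.
- I. Tobasco, D. Goluskin and C. Doering (2018). Optimal bounds and extremal trajectories for time averages in nonlinear dynamical systems. *Physics Letters A*.
- A. van der Vaart and J. Wellner (1996). *Weak Convergence and Empirical Processes*. Springer.
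- Y. Wu, R. Shariff, T. Lattimore and C. Szepesvári (2016). Conservative bandits. *ICML*.
- Z. Yang, R. Kumar and C. Kroer (2026). Impossibility of no-regret in multi-agent bidding. arXiv:2610.36666.
- M. Zinkevich (2003). Online convex programming and generalized infinitesimal gradient ascent. *ICML*.

## A Independent Pacing

**Proof of Lemma 4.** Since $\epsilon\bar v_k\le1$, the map $x\mapsto x+\epsilon\bar v_k/(1+x)$ is nondecreasing on $[0,\infty)$. As in Chen et al. [2023], it follows that
$$\lambda_{k,t}+\epsilon(z_{k,t}-\rho_k)\le\bar\lambda_k+\epsilon\Big(\frac{\bar v_k}{1+\bar\lambda_k}-\rho_k\Big)\le\bar\lambda_k .$$
Thus $\lambda_{t+1}=\lambda_t+\epsilon(z_t-\rho)+p_t$, where $p_t\ge0$ and $p_{k,t}>0$ only if $\lambda_{k,t+1}=0$. In particular, $\langle\nabla V(\lambda_{t+1}),p_t\rangle\ge0$. Since $\|\lambda_{t+1}-\lambda_t\|_\infty\le\epsilon$,
$$V(\lambda_{t+1})-V(\lambda_t)\ge\langle\nabla V(\lambda_{t+1}),\lambda_{t+1}-\lambda_t\rangle-K\epsilon^2\ge\epsilon\langle\nabla V(\lambda_t),z_t-\rho\rangle-2K\epsilon^2 .$$
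The oscillation of $V$ is at most $\sum_k\bar\lambda_k$, so summing over $I$ proves the inequality.

Taking $V=\lambda_k$ shows that member $k$ pays at most $\rho_kt+\Gamma\sqrt T$ in the first $t$ rounds. Her remaining budget therefore exceeds $1$ through round $T_1$. ∎

## B Omitted Proofs in Section 3

### B.1 Proof of Theorem 1

The first stage spends at most $\rho mL$. By Lemma 2 and the definition of $T_1$, EP is feasible.

The target is an average of $m$ independent vectors in $[0,1]^K$ with mean $r(L)$, so we may take $\nu=K/m$. All utilities are nonnegative, and Algorithm 1 runs in all but $CL\sqrt T$ rounds. Lemma 3 with $\kappa=CL/\sqrt T$ gives the bound on the gap.

For the utility bound, take expectations in (2) and use
$$\mathbb E\,|\sigma(\hat r)-\sigma(r(L))|\le\sqrt{K/m}\le C/L .$$
Finally, Lemma 1 gives $\sigma(r(T))\ge0$ and $\min_k(\Pi_k^{\mathcal A}/T-r_k(T))\le\sigma(r(T))$ for every feasible $\mathcal A$. The limit statements follow from the continuity of $\sigma$. ∎

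### B.2 Proofs of the Lemmas

**Proof of Lemma 1.** Pick a uniformly random round $t$. Let $(k,b)$ be the top bidder of $\mathcal A$ in that round and her bid, if there is one. The triple $(v_t,k,b)$ is independent of $d_t$, so the conditional law of $(k,b)$ given $v_t$ is a rule. Under $\mathcal A$ a winner pays at least $d_t$. The rule therefore has payments at most $\rho$ and utility at least $\Pi^{\mathcal A}/T$.

A rule with utility $u$ and payments $z$ satisfies
$$\langle w,u\rangle-\langle\mu,z\rangle=\mathbb E\big[(w_kv_k-(w_k+\mu_k)d)\mathbf 1\{d\le b\}\big].$$
The maximum of the right side over all rules is $h(w,\mu)$. This gives the second claim.

The finite pairs $(u,z)$ of rules form a convex set, and $\sigma(r)=\sup\{s:u\ge r+s\mathbf 1,\ z\le\rho\}$. Abstention with a very negative $s$ is strictly feasible, so Lagrangian duality gives (1). The restriction $\langle\mu,\rho\rangle\le1$ is harmless because $0\le h\le1$. ∎

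**Proof of Lemma 2.**

*Step 1: budgets.* Bids never exceed values, so utilities are nonnegative. Also $b_{k,t}\le1/(1+\mu_{k,t})$. If $\mu_{k,t}\ge1/\rho_k-1$, then $z_{k,t}\le\rho_k$ and $\mu_k$ does not increase. Otherwise it increases by at most $1$. Hence $\mu_{k,t}\le1/\rho_k$ always, and
$$\sum_t(z_{k,t}-\rho_k)\le\sqrt T\,\mu_{k,N+1}\le\Gamma\sqrt T .$$

*Step 2: confidence bounds.* Let $\xi(y)=\max_t\big(|\hat H_t(y)-H(y)|-\beta(n_t(y))\big)^+$. Each bid is chosen before the outside bid is seen. For fixed $y$, the indicators averaged in $\hat H_t(y)$ are therefore an initial segment of an i.i.d. sequence with mean $H(y)$.

For $2^j\le n<2^{j+1}$, $n\le T$ and $x>0$, we have
$$(n\beta(n)+nx)^2\ge4\cdot2^j\ln(T/2^j)+4^jx^2 .$$
Hoeffding's maximal inequality on each dyadic block gives
$$\mathbb P(\xi(y)>x)\le2\sum_{2^j\le T}(2^j/T)^4e^{-2^jx^2}.$$
Integrating against $6x^5$ yields $\mathbb E\,\xi(y)^6\le24/T^3$. By Jensen's inequality, $\bar\xi=\int_0^1\xi$ satisfies the same bound.

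*Step 3: the election.* Let $\phi_{k,t}$ be the true scores in round $t$. The estimated score of each member is at least $\phi_{k,t}-C\bar\xi$. That of $k_t$ is at most $\phi_{k_t,t}+C\bar\xi+C\int_0^{b_{k_t,t}}\beta(n_t(y))\,dy$. The count $n_t(y)$ increases whenever $y\le b_{k_t,t}$, so
$$\sum_t\big(\max_k\phi_{k,t}-\phi_{k_t,t}\big)\le CT\bar\xi+C\sum_{n=0}^T\beta(n)\le CT\bar\xi+C\sqrt T .$$
The last step uses $\int_0^1\sqrt{\ln(2/s)/s}\,ds<\infty$.

Given the past and $v_t$, the variable $\langle w_t,u_t\rangle-\langle\mu_t,z_t\rangle\in[0,1]$ has mean $\phi_{k_t,t}$. Given the past, $\max_k\phi_{k,t}\in[0,1]$ has mean $h(w_t,\mu_t)$. Hence
$$\sum_t\big(\langle w_t,u_t\rangle-\langle\mu_t,z_t\rangle\big)\ge\sum_th(w_t,\mu_t)-CT\bar\xi-C\sqrt T-|M|,\tag{5}$$
where $M$ is a sum of bounded martingale differences. Azuma's inequality gives $\mathbb EM^6\le CT^3$.

*Step 4: the dual updates.* Summing $\|\mu_{t+1}\|^2\le\|\mu_t\|^2+2\langle\mu_t,z_t-\rho\rangle/\sqrt T+K/T$ gives $\sum_t\langle\mu_t,\rho-z_t\rangle\le K\sqrt T$. With (5) and Lemma 1, every $u\in\mathcal U$ satisfies
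$$\sum_t\langle w_t,u_t\rangle\ge\sum_t\langle w_t,u\rangle-CT\bar\xi-C\sqrt T-|M| .$$

The update of $w$ is online gradient descent on the convex losses $\ell_t(w)=\langle w,u_t-r\rangle+\|w\|^2/(2L)$, whose gradients are bounded. Its regret bound [Zinkevich, 2003] reads
$$\sum_t\ell_t(w_t)\le\min_{w\in W}\sum_t\ell_t(w)+C\sqrt T=N\Phi(\bar u-r)+C\sqrt T .$$
Since $\langle w_t,u-r\rangle+\|w_t\|^2/(2L)\ge\Phi(u-r)$, the claim holds with $Z=CT\bar\xi+C\sqrt T+|M|$. Inequality (2) follows from the comparison of $\Phi$ with the minimum. ∎

**Proof of Lemma 3.** Let $\bar r=\mathbb E\hat r$. Take a feasible $\mathcal A'$ with $\Pi^{\mathcal A'}\ge\Pi^{\mathcal A}$, and put $u=\Pi^{\mathcal A'}/T\in\mathcal U$. Concavity, Lemma 2 and smoothness give, in turn,
$$\Phi(\Pi^{\mathcal A}/T-\bar r)+\kappa\ \ge\ \mathbb E\Phi(\bar u-\hat r)\ \ge\ \mathbb E\Phi(u-\hat r)-\frac C{\sqrt T}\ \ge\ \Phi(u-\bar r)-\frac{L\nu}2-\frac C{\sqrt T}.$$
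All weights in $W$ are at least $1/(KL)$, so
$$\Phi(u-\bar r)-\Phi(\Pi^{\mathcal A}/T-\bar r)\ge\frac1{KLT}\sum_k\big(\Pi_k^{\mathcal A'}-\Pi_k^{\mathcal A}\big).$$
Combining the two displays proves the lemma. ∎

Theorem 2 is proved in Appendix E.

## C Omitted Proofs in Section 4

For the analysis, if there are fewer than $m$ probes, complete the sample with independent draws from $H$. Then $\hat r$ and $\hat\sigma$ are always defined, and they are independent of the rounds after $T_0$. Let $\bar u$ be the average utility that Algorithm 1 would obtain with target $\hat r$ in the next $N=T_1-T_0\ge T/2$ rounds, whether or not SP switches.

**Lemma 5.** *We have $\mathbb E\|\hat r-R^L\|^2\le CL^2/\sqrt T$. The event*
$$\mathcal E=\big\{\|\hat r-R^L\|_\infty\le1/L,\ \ |\hat\sigma-\sigma(\hat r)|\le1/L\big\}$$
*has probability at least $1-T^{-3}$.*

**Lemma 6.** *If $\sigma(R^L)\ge8/L$, then at least $m$ probes occur with probability at least $1-T^{-3}$.*

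### C.1 Proof of Theorem 3

Until a switch, only a probe can decrease $Q_k$, and it does so by at most $1$. Hence $Q_k\ge0$. Each member also wins every item that she wins under IP. Up to a switch, she therefore pays no more and earns no less than under IP.

If SP switches, Lemmas 2 and 4 bound her total payment by $\rho_kT_1+2\Gamma\sqrt T\le\rho_kT$. So SP is feasible.

**(a)** It remains to compare the rounds after a switch. On $\mathcal E$, a switch implies $\sigma(\hat r)\ge5/L$. By (2),
$$N\bar u_k\ge NR_k^L+N/L-Z .$$

Choose $V$ within $1/T$ of the infimum in (3). Under IP, for $t\le T_1$, the variable $u_{k,t}-L\langle\nabla V(\lambda_t),z_t-\rho\rangle$ has absolute value at most $CL$ and conditional mean at most $R_k^L+1/T$. By Lemma 4 and Azuma's inequality,
$$\sum_{t>T_0}u^{\rm IP}_{k,t}\le NR_k^L+CL\sqrt T+\frac T{8L},$$
except with probability $e^{-cT/L^4}$.

Markov's inequality gives $\mathbb P(Z>T/(8L))\le CL^6/T^3\le CT^{-2.4}$. Since $N/L\ge T/(2L)$ and $CL\sqrt T\le T/(4L)$, a union bound proves the first claim. The second follows because total utilities are nonnegative under SP and at most $T$ under IP.

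**(b)** On $\mathcal E$ we have $\hat\sigma\ge\sigma(R^L)-2/L\ge6/L$. By Lemmas 5 and 6, SP switches with probability at least $1-2T^{-3}$. Hence $\Pi^{\rm SP}/T\ge\mathbb E\bar u-\kappa\mathbf 1$ with $\kappa=CL^2/\sqrt T$. Lemma 3 with $\nu=CL^2/\sqrt T$ bounds the gap by $CL^4\sqrt T$.

On $\mathcal E$, inequality (2) gives $\bar u_k\ge R_k^L+\sigma(R^L)-5/L-Z/N$. After taking expectations, the remaining errors total at most $CL^2/\sqrt T\le1/L$. ∎

### C.2 Proofs of the Lemmas

**Proof of Lemma 5.** Condition on all value vectors. Whether round $t$ is a probe then depends only on $d_1,\dots,d_{t-1}$. So the sampled outside bids are i.i.d. from $H$, and the $m$ pairs are i.i.d. from $F\times H$. Replacing an outside bid above $1$ by $2$ changes none of the estimates.

Let $\zeta$ be the largest error of the empirical $U_k$ and $G_k$, over all $k$ and $\lambda$. One-round utilities and payments lie in $[0,1]$. Whether either exceeds a given level is a Boolean combination of $O(K)$ linear inequalities in the parameters $1/(1+\lambda_j)$. These are therefore VC-subgraph classes, with index depending only on $K$.

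For such bounded classes, $\mathbb E\zeta^2\le C/m$ [van der Vaart and Wellner, 1996, Theorems 2.6.7 and 2.14.1]. McDiarmid's inequality gives $\mathbb P(\zeta>\mathbb E\zeta+x)\le e^{-2mx^2}$. By (3), $\|\hat r-R^L\|_\infty\le(1+KL)\zeta$. This proves the moment bound. It also shows that the first condition of $\mathcal E$ fails with probability at most $e^{-cm/L^4}\le e^{-cT^{1/10}}$.

For the second condition, it suffices to estimate $h$ within $1/L$ uniformly on the domain of (1). Replacing $H$ by its empirical version $\hat H$ changes each score by at most $\sup_{[0,1]}|\hat H-H|$. The Dvoretzky–Kiefer–Wolfowitz inequality bounds this by $1/(2L)$, except with probability $2e^{-cm/L^2}$.

With the true $H$, the function $\max_k\phi_k(v_k)\in[0,1]$ is $C$-Lipschitz in $(w,\mu)$, since only $d\le1$ contributes. Apply Hoeffding's inequality on a net of $(CL)^{2K}$ points. The effect of replacing $F$ is then at most $1/(2L)$, except with probability $(CL)^{2K}e^{-cm/L^2}$. ∎

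**Proof of Lemma 6.** Fix $\lambda$. Let $b_{(2)}$ be the second largest paced bid, let $s=(b_{(2)}-d)^+$, and let $S(\lambda)=\mathbb Es$. Thus $s$ is the saving from submitting only the top bid. Member 1's utility and payment under the paced bids satisfy
$$\big(v_1-(1+\lambda_1)d\big)^+\le u_1-\lambda_1z_1+(1+\lambda_1)s .$$
Indeed, equality holds if she wins. If she loses, her bid is below $d$ or at most $b_{(2)}$.

Apply the second claim of Lemma 1 with $w=e_1$ and $\mu=\lambda_1e_1$. It gives
$$R_1^L+8/L\le U_1(\lambda)+\lambda_1(\rho_1-G_1(\lambda))+(1+\bar\lambda_1)S(\lambda).$$
Choose $V$ within $1/L$ of the infimum defining $R_1^L$. Then, for all $\lambda$,
$$7/L\le L\langle\nabla V(\lambda),G(\lambda)-\rho\rangle+\lambda_1(\rho_1-G_1(\lambda))+(1+\bar\lambda_1)S(\lambda).$$

Sum this along the simulated multipliers for $t\le T_0$, and replace means by realized values. By Azuma's inequality the error is at most $L\sqrt T$, except with probability $e^{-cT/T_0}\le T^{-3}$. Lemma 4, applied to $V$ and to $-\lambda_1^2/(2(1+\bar\lambda_1))$, now gives
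$$7T_0/L\le L\Gamma\sqrt T+(1+\bar\lambda_1)\Gamma\sqrt T+L\sqrt T+(1+\bar\lambda_1)\sum_{t\le T_0}s_t .$$
By the definition of $T_0$, we get $\sum_{t\le T_0}s_t\ge4\sqrt T$.

Suppose there are $p$ probes. Each costs at most $1$ extra, so $\sum_kQ_k\ge\sum_ts_t-p$ after round $T_0$. After a round that is not a probe, the top bidder has $Q_k<2$, and a probe raises $Q_k$ by at most $1$. Hence $\sum_kQ_k\le2K+p$. It follows that $p\ge2\sqrt T-K\ge m$. ∎

Proposition 1 is proved in Appendix E.

## D Omitted Proofs in Section 5

### D.1 Proof of Theorem 4

Let $M=10^5$ and $q=1/M$. We describe $P_\delta$ in convenient units; dividing all amounts by $2M^2$ normalizes it. The outside bid is uniform on $[1,3]$ with probability $1/2+\delta$, and uniform on $[399,401]$ otherwise. Values are independent, as follows.

| Member | Probability of being *active* | Value if active | Value otherwise | $\rho_k$ |
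|---|---|---|---|---|
| 1 | $1/2$ | uniform on $[M^2,2M^2]$ | uniform on $[0,1]$ | $103$ |
| 2 | $q$ | uniform on $[M,2M]$ | uniform on $[0,1]$ | $M$ |
| 3 | $1$ | uniform on $[40,41]$ | – | $(1-q)/2$ |

For every $\lambda\in\Lambda$, member 1 bids more than $51$ when active, and member 2 bids at least $M/3$ when active. Inactive members almost surely neither win nor set a price. Therefore
$$G_3(\lambda)=\rho_3\,(1/2+\delta)\,g(\lambda_3),$$
where $g$ is continuous and nonincreasing, equals $2$ on $[0,12]$, and vanishes from $40$ on.

**Step 1: the behavior of IP.** For $a\in[0,\bar\lambda_k]$, Lemma 4 gives
$$\mathbb E\sum_{t\le T_1}\lambda_{k,t}\big(\rho_k-G_k(\lambda_t)\big)\le C\sqrt T,\tag{6}$$
$$\mathbb E\sum_{t\le T_1}(a-\lambda_{k,t})^+\big(G_k(\lambda_t)-\rho_k\big)\le C\sqrt T.\tag{7}$$
The summands are bounded by a constant. Call a property *typical* if the expected fraction of rounds in which it fails is at most $C/D+o(1)$, with $C$ independent of $D$.

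*Case $\delta=D/\sqrt T$.* Apply (7) with $k=3$, taking $a>12$ to be a zero of $G_3-\rho_3$. All summands are nonnegative, and those with $\lambda_3\le10$ are at least $4\delta\rho_3$. So typically $\lambda_3>10$, and member 3 bids less than $4$. In such rounds,
$$G_1\le\tfrac12\,(2+200+2Mq)=\rho_1-1 .$$
By (6) with $k=1$, typically $\lambda_1\le1$. Member 1 then wins whenever she is active. Her average payment is at most $103$, so
$$r_1(T)\ge\mathbb E[v_1\mathbf 1\{1\text{ active}\}]-103-C/D-o(1).\tag{8}$$

*Case $\delta=-D/\sqrt T$.* Now $\rho_3-G_3\ge2|\delta|\rho_3$ everywhere. By (6), typically $\lambda_3\le1$, and member 3 bids at least $20$. Let $a=M^2/401-1$. If also $\lambda_1\le a$, then member 1 wins whenever she is active and member 2 is not. In that case,
$$G_1\ge\tfrac12(1-q)(10+200)\ge\rho_1+1 .$$
By (7), typically $\lambda_1\ge a-1$, and member 1 bids at most $2M^2/a<803$. Member 2 then wins whenever she is active, at a price below $803$. Thus
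$$r_2(T)\ge\mathbb E[v_2\mathbf 1\{2\text{ active}\}]-803q-C/D-o(1).\tag{9}$$

Fix $D$ so that $C/D\le q/2$ in (8) and (9), and require $c\le q/4$.

**Step 2: what safety forces.** Let $\mathcal A$ be as in the theorem. An inactive member cannot obtain positive utility. By (8), under $P_{D/\sqrt T}$, member 1 fails to win at most $104T/M^2$ of her active rounds in expectation. By (9), under $P_{-D/\sqrt T}$, member 2 fails to win at most $804T/M^2$ of hers.

Among the rounds in which both are active, define two types:

- type A has $v_1\le4M^2/3$ and $v_2\ge5M/3$;
- type B has $v_1\ge5M^2/3$ and $v_2\le4M/3$.

Each type has probability $p=1/(18M)$, and $804/M^2\le p/2$. Let $X_A$ be the number of type A rounds won by member 1, divided by $T$. Define $X_B$ likewise for type B and member 2. Then $\mathbb EX_A\ge p/2$ under $P_{D/\sqrt T}$, and $\mathbb EX_B\ge p/2$ under $P_{-D/\sqrt T}$.

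The likelihood ratio of $T$ rounds of either instance against $P_0$ has second moment $(1+4\delta^2)^T\le e^{4D^2}$. By Cauchy–Schwarz, both $X_A$ and $X_B$ have mean at least $\kappa=(p/2)^2e^{-4D^2}$ under $P_0$.

**Step 3: an exchange.** On $P_0$, let $\mathcal A'$ simulate $\mathcal A$ and submit only its top bid, with these exceptions.

- In a type A round with top bidder 1, with a fixed probability it bids $401$ for member 2 instead.
- In a type B round with top bidder 2, with a fixed probability it bids $401$ for member 1 instead.
- It abstains rather than bid for member 1 when she is inactive or has less than $401$ left.

By Step 2, the two probabilities can be chosen so that each exchange is prescribed exactly $\kappa T$ times in expectation. When $\mathcal A'$ abstains, it feeds the simulation a fresh draw from $H$. In all other rounds its feedback determines the outcome of $\mathcal A$. So the simulated $\mathcal A$ has its true law.

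Member 3 pays no more and earns no less than in the simulation. Member 2 pays at most $401<\rho_2$ per round. The third exception protects member 1's budget, so $\mathcal A'$ is feasible. Her payments are at most $\sum_td_t\mathbf 1\{1\text{ active}\}$, whose mean is $100.5\,T$. Her budget therefore runs low only with probability $e^{-\Omega(T)}$.

Member 1 gains at least $\kappa T(M^2/3-401)-o(1)$, and member 2 gains at least $\kappa T(M/3-401)$. Taking $c\le\kappa$ completes the proof. ∎

### D.2 Proof of Theorem 5

With equal probabilities, a round is *private*, with $v=(1,0)$, or *common*, with $v=(1/8,1/8)$. Thus $\bar\lambda=(16,2)$. Let $\delta=D/\sqrt T$, where $D\ge1$ is chosen below. The outside bid takes the values $0$, $1/4$ and $1/2$ with probabilities $1/4$, $1/2+x$ and $\delta$, and equals $2$ otherwise. Instance $P^+$ has $x=\delta$, and instance $P^-$ has $x=-3\delta$.

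**Step 1: the hypothesis.** In a private round, member 1's utility minus three times her payment is at most $\mathbf 1\{d=0\}$. Common rounds contribute at most $\lambda_2/64$ to $U_1$, and $G_2\le1/64$. Hence
$$U_1\le\tfrac18+3G_1+\tfrac{\lambda_2}{64}\le\tfrac5{16}+3(G_1-\rho_1)+\tfrac13\lambda_2(\rho_2-G_2).$$
The function $V=(3\lambda_1-\lambda_2^2/6)/L$ shows that $R_1^L\le5/16$. Since $\lambda_1\le16$, the choice $V=0$ gives $R_2^L\le\frac1{64}\cdot\frac{16}{17}$.

A rule mixing the bids $1/4$ and $0$ in private rounds gives member 1 utility $5/16-O(\delta)$ within her budget. Bidding $0$ in common rounds yields total utility $1/64$ at no cost. Splitting this in the ratio $1:33$ gives $\sigma(R^L)\ge1/2176-O(\delta)\ge8/L$.

**Step 2: the loss of any strategy.** The Kullback–Leibler divergence between the instances is $O(\delta^2)$ per round. For a small absolute constant $c_0$ and $n=\lfloor c_0/\delta^2\rfloor\le T$, Pinsker's inequality bounds the total variation distance of the first $n$ rounds by $1/4$.

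Fix a feasible $\mathcal A$. Among the first $n$ rounds, let $J$ count the private rounds in which member 1 is the top bidder with a bid of at least $1/2$. Let $J'$ count the other private rounds among them. Then $\mathbb E_+J+\mathbb E_-J'\ge n/2-n/4=n/4$.

Let $Y$ be member 1's total utility from private rounds. When she wins against $d=1/2$, her utility minus three times her payment is at most $-1$. When she does not win such a round, she forgoes $1/2$. Therefore
$$\mathbb E_+Y\le\tfrac5{16}T-\delta\,\mathbb E_+J,\qquad\mathbb E_-Y\le\tfrac T2\,\mathbb E_-(1-d)^+-\tfrac\delta2\,\mathbb E_-J'.\tag{10}$$
One of the subtracted terms is at least $\delta n/16\ge c\sqrt T/D$.

**Step 3: a dominating strategy.** In private rounds, let $\mathcal A'$ bid for member 1. It bids $1/4$ on $P^+$ and $1/2$ on $P^-$ while her remaining budget covers that bid, and $0$ afterwards. Without the budget, her total payment $X$ would have mean $T/16\pm D\sqrt T/8$ on $P^\pm$.

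Her expected shortfall from the first term of (10) is at most $3\,\mathbb E(T/16-X)^++1$ on $P^+$, and at most $3\,\mathbb E(X-T/16)^++2$ on $P^-$. By Hoeffding's inequality, both are at most $C(\sqrt Te^{-cD^2}+1)$. For a large constant $D$ and large $T$, this is less than half the loss in Step 2.

In common rounds, $\mathcal A'$ bids $0$ for a random member. It chooses each member as often, in expectation, as she is the top bidder of $\mathcal A$ in such rounds. This gives each member at least her expected utility from common rounds under $\mathcal A$. Member 2 never profits from a private round. So on one of the two instances, $\mathcal A'$ dominates $\mathcal A$ and gains $\Omega(\sqrt T)$. ∎

## E Auxiliary Results: Stationary Laws

In this appendix the instance is regular. Ties have probability zero, so $U$ and $G$ are continuous. Call a probability measure $\pi$ on $\Lambda$ *stationary* if
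$$\mathbb E_\pi\langle\nabla V,G-\rho\rangle\le0\qquad\text{for all }V\in\mathcal V .$$
In particular, a stationary law satisfies
$$\mathbb E_\pi G\le\rho,\qquad\mathbb E_\pi\big[\lambda_k(\rho_k-G_k)\big]\le0\quad\text{for all }k.\tag{11}$$

**Lemma 7.** *Every limit point of $r(T)$ equals $\mathbb E_\pi U$ for a stationary $\pi$. Moreover, $R_k$ is the maximum of $\mathbb E_\pi U_k$ over stationary $\pi$.*

*Proof.* Let $\pi_T$ be the law of $\lambda_t$ for a uniformly random $t\le T_1$. By Lemma 4, $r(T)=\mathbb E_{\pi_T}U+o(1)$, and every weak limit point of $\pi_T$ is stationary. Compactness gives the first claim.

By the minimax theorem,
$$R_k^L=\max_\pi\Big\{\mathbb E_\pi U_k-L\sup_{V\in\mathcal V}\mathbb E_\pi\langle\nabla V,G-\rho\rangle\Big\}.$$
The supremum is nonnegative and vanishes on stationary laws. So $R_k\ge\mathbb E_\pi U_k$ for each stationary $\pi$. At a maximizer the supremum is at most $1/L$, because $R_k^L\ge0$ and $U_k\le1$. A limit point of maximizers as $L\to\infty$ is therefore stationary, and it satisfies $\mathbb E_\pi U_k\ge R_k$. ∎

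### E.1 Proof of Theorem 2

Write $r=\mathbb E_\pi U$ with $\pi$ stationary. Consider the rule that draws $\lambda\sim\pi$ and submits only the largest of the bids $b_k=v_k/(1+\lambda_k)$. Let $s_k(\lambda)\ge0$ be member $k$'s expected saving at $\lambda$, and let $s=\mathbb E_\pi s(\lambda)$. The rule has utility $r+s$ and, by (11), payments $z\le\rho$. Hence $\sigma(r)\ge0$.

Suppose that $\sigma(r)=0$, and let $(w,\mu)$ attain (1). Then
$$\langle w,r\rangle\le\langle w,r+s\rangle+\langle\mu,\rho-z\rangle\le h(w,\mu)+\langle\mu,\rho\rangle=\langle w,r\rangle .$$
So $s_k=0$ whenever $w_k>0$. Also, for almost every $(\lambda,v)$, the submitted pair $(k,b)$ satisfies
$$\mathbb E_d\big[(w_kv_k-(w_k+\mu_k)d)\mathbf 1\{d\le b\}\big]=\max_i\phi_i(v_i).\tag{12}$$

**Step 1: if $i\ne j$ both win with positive probability at $\lambda$, then $s_i(\lambda)+s_j(\lambda)>0$.** Let $\ell$ be the largest of the essential infima of $d,b_1,\dots,b_K$. A winning bid is almost surely at least $\ell$, and bids are atomless. So there is $\ell'>\ell$ that each of $b_i$ and $b_j$ exceeds with positive probability. By independence, with positive probability both exceed $\ell'$ while $d$ and all other bids are below it. On this event one of the two saves money.

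**Step 2: at most one member has both $w_k>0$ and $r_k>0$.** With positive probability, such a member is selected with a bid satisfying $H(b)>0$. Her score is then positive, since otherwise the left side of (12) would be negative, $d$ being atomless. By (12), her score is also maximal.

The function $\phi_k$ is strictly increasing where it is positive. Independence and atomlessness thus exclude ties at a positive score. So with positive probability her score is the unique maximum, and this event does not depend on $\lambda$.

By (12), she wins with positive probability at $\pi$-almost every $\lambda$. Two such members would contradict Step 1, since both have zero savings.

**Step 3: some member earns her stand-alone optimum.** By Step 2, there is $k$ with $w_k>0$ and $\langle w,r\rangle=w_kr_k$. By Lemma 1, no rule that bids only for $k$ within her budget gives her more than $r_k$.

By continuity, choose $a\ge0$ such that $x^*=\mathbf 1\{v_k\ge(1+a)d\}$ satisfies $\mathbb E[x^*d]\le\rho_k$, with equality if $a>0$. Regularity gives $\mathbb P(x^*=1)>0$. Let $x$ indicate that $k$ wins under our rule. Then
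$$0\ge\mathbb E\big[(x^*-x)(v_k-d)\big]\ge\mathbb E\big[(x^*-x)(v_k-(1+a)d)\big]=\mathbb E\big[|x^*-x|\,|v_k-(1+a)d|\big].$$
Hence $x=x^*$ almost surely.

**Step 4: contradiction.** Fix $j\ne k$, and let $\underline d$ be the essential infimum of $d$. Since $s_k=0$, we have $b_j\le d$ almost surely on $\{x^*=1\}$.

For every $y>\underline d$, the event $\{x^*=1,\ d<y\}$ has positive probability, because $x^*$ is nonincreasing in $d$. This event is independent of $b_j$. So $b_j\le\underline d$ almost surely.

Member $j$ therefore never wins, and $\mathbb E_\pi G_j=0$. By (11), $\lambda_j=0$ almost surely. Thus $v_j=b_j\le\underline d$ almost surely, contradicting $\mathbb P(v_j>d)>0$. ∎

### E.2 Proof of Proposition 1

By Lemma 7 and Theorem 2, it suffices to show that every stationary $\pi$ is the point mass at $\lambda^*$.

*Strong monotonicity.* Testing with $-\|\lambda-\lambda^*\|^2$ gives $\mathbb E_\pi\langle\lambda^*-\lambda,G(\lambda)-\rho\rangle\le0$. The definition of $\lambda^*$ gives $\langle\lambda^*-\lambda,G(\lambda^*)-\rho\rangle\ge0$. Subtracting yields $\gamma\,\mathbb E_\pi\|\lambda-\lambda^*\|^2\le0$.

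*Convergent mean dynamics.* Let $f$ be the vector field in (4). For $\eta>0$, choose a smooth function $c_\eta$ with $c_\eta(0)=c_\eta'(0)=0$, $0\le c_\eta'\le1$, and $c_\eta'=1$ on $[\eta,\infty)$. For smooth $\psi$, put $\psi_\eta(\lambda)=\psi(c_\eta(\lambda_1),\dots,c_\eta(\lambda_K))$.

Both $\psi_\eta$ and $-\psi_\eta$ are positive multiples of members of $\mathcal V$. Letting $\eta\to0$, dominated convergence gives
$$\mathbb E_\pi\sum_k\partial_k\psi\,(G_k-\rho_k)\mathbf 1\{\lambda_k>0\}=0 .$$
If $\psi\ge0$, then $\psi_\eta\cdot(\lambda_k-c_\eta(\lambda_k))$ is also such a multiple. Its gradient converges boundedly to $\psi\mathbf 1\{\lambda_k=0\}e_k$. Hence $G_k\le\rho_k$ holds $\pi$-almost everywhere on $\{\lambda_k=0\}$. Together, these facts give $\mathbb E_\pi\langle\nabla\psi,f\rangle=0$ for all smooth $\psi$.

We now use the superposition principle [Ambrosio et al., 2008, Theorem 8.2.1]. For a bounded Borel field $f$ satisfying this identity, it provides a random absolutely continuous solution of $\dot\lambda=f(\lambda)$ on $[0,1]$ whose law at every time is $\pi$. Concatenating such solutions through their conditional laws given the initial point gives one on $[0,\infty)$. It stays in $\Lambda$ and converges to $\lambda^*$ by hypothesis. So $\pi$ is the point mass at $\lambda^*$. ∎
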